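\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Momentum statistics of interacting bosons in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the momentum occupation numbers of a one-dimensional Bose gas follow the geometric (Bose--Einstein) law whenever the structure factor vanishes at least linearly at the origin. This applies to the ground states of the Lieb--Liniger and Sutherland models at every coupling.

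For impenetrable bosons we also obtain the joint limit law of individual occupation numbers, from bounded momenta up to momenta of the order of the number of particles. The lowest modes are described by imaginary multiplicative chaos, and the higher modes are asymptotically independent.
\end{abstract}

\section{Introduction}

Let $\psi=\psi_n$ be a normalized symmetric function of $n$ points on the circle $\R/2\pi\Z$, equipped with the measure $dx/2\pi$. The squared moduli of its Fourier coefficients form a probability distribution on $\Z^n$, which is the law of the momenta of $n$ bosons in the state $\psi$. Let $N_k$ be the number of momenta equal to $k$, and let $\nu_k=\E N_k$. We study the point process $(N_k)_{k\in\Z}$ as $n\to\infty$, under two conditions:
\begin{itemize}
\item[(a)] $\psi(x_1+t,\dots,x_n+t)=\psi(x_1,\dots,x_n)$ for all $t$;
\item[(b)] there are $C,\eta,k_0>0$, independent of $n$, such that
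\[
\Big\|\sum_{j=1}^n e^{ikx_j}\,\psi\Big\|^2\le C|k|\qquad\text{for } k_0\le |k|\le \eta n .
\]
\end{itemize}
Condition (b) concerns only the pair correlation of the positions. It is the behaviour expected of any gas with a nonzero speed of sound.

The basic example is Girardeau's ground state of impenetrable bosons \cite{Gir},
\begin{equation}\label{gir}
\psi(x_1,\dots,x_n)=\frac1{\sqrt{n!}}\prod_{i<j}|e^{ix_i}-e^{ix_j}|.
\end{equation}
Lenard \cite{Len} expressed its density matrices as Toeplitz determinants with Fisher--Hartwig singularities and proved that $\nu_0=\cO(\sqrt n)$. The means $\nu_k$ were studied further in \cite{JMMS,FFGW}, and Claeys and Krasovsky \cite{CK} proved that $\nu_0/\sqrt n$ converges. Fahs \cite{Fahs} estimated the determinants uniformly in the positions of any fixed number of singularities, and deduced the limits of all moments of $N_0/\sqrt n$.

The random matrix applications in \cite{Fahs} have since been taken much further, see \cite{AN,CMNN,LNPZ}. The momentum process poses a different problem. The $r$th factorial moment of $N_k$ is an oscillatory integral whose integrand has size $n^{r/2}$, while for $k$ of order $n$ its value is of order one. Leading-order asymptotics of the determinants do not detect this cancellation. For the Lieb--Liniger gas at finite coupling, the Toeplitz representation is not available at all.

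In the physics literature, exponential statistics for $N_k$ with $k\ne0$ have been predicted from Luttinger liquid theory and from calculations for impenetrable bosons \cite{LDDZ,DCVA}. The statistics of the zero mode are discussed in \cite{GADP}.

To state our first result, let $w=w_n\to\infty$ with $w/n\to0$, and divide $\Z$ into blocks of $w$ consecutive integers. For a block $W$ define the random variables
\[
p_W(j)=\frac1w\#\{k\in W:N_k=j\},\qquad \overline N_W=\frac1w\sum_{k\in W}N_k .
\]
These are the histogram of the occupation numbers in a single measurement, and its mean.

\begin{theorem}\label{Thm1}
Assume (a) and (b), and fix $Q>0$. Then
\begin{equation}\label{main}
\lim_{n\to\infty}\frac wn\sum_{W\subset[-Qn,Qn]}\E\sum_{j=0}^\infty
\left|p_W(j)-\frac{\overline N_W^{\,j}}{(1+\overline N_W)^{j+1}}\right|=0,
\end{equation}
and
\begin{equation}\label{UI}
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\sum_{|k|\le Qn}\E\big[N_k\mathbf 1_{N_k>M}\big]=0 .
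\end{equation}
\end{theorem}

No Hamiltonian, positivity of $\psi$, or decay of correlations is assumed. A condition such as (b) is needed: if $\psi$ is the permanent of $n$ consecutive plane waves, then (a) holds and every $N_k$ is $0$ or $1$. Formula \eqref{UI} includes the absence of condensation, $\nu_0=o(n)$, whose connection with (b) goes back to Pitaevskii and Stringari \cite{PS}. In Section \ref{SecInt} we verify (b) for the Lieb--Liniger and Sutherland gases.

For impenetrable bosons we can treat individual modes. Let $\xi_j,\xi_j'$ be independent standard Gaussian variables, let $X_m(x)=\sum_{j=1}^m j^{-1/2}(\xi_j\cos jx+\xi_j'\sin jx)$, and set
\begin{equation}\label{chaos}
\mathcal X_k=\lim_{m\to\infty}\int_0^{2\pi}e^{-ikx}\exp\Big(\tfrac{i}{\sqrt2}X_m(x)+\tfrac14\E X_m(x)^2\Big)\frac{dx}{2\pi}.
\end{equation}
These are the Fourier coefficients of an imaginary multiplicative chaos \cite{JSW}. Write $c_*=G(3/2)^4$, where $G$ is Barnes' function. Fix $\epsilon_0\in(0,1)$, and call $k$ \emph{regular} if $|k|\le n/\epsilon_0$ and $|k-jn|\ge\epsilon_0n$ for every integer $j\ne0$.

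\begin{theorem}\label{Thm2}
Let $\psi$ be given by \eqref{gir}. Then, uniformly in $k$,
\begin{equation}\label{mean}
\nu_k=c_*\sqrt{\frac n{2\pi}}\,\frac{\Gamma(|k|+1/4)}{\Gamma(|k|+3/4)}+\cO(1).
\end{equation}
Let $k_1,\dots,k_m$ be distinct regular integers depending on $n$. Suppose that $k_j$ is constant for $j\le m_0$ and that $|k_j|\to\infty$, at any rate, for $j>m_0$. Then for all integers $r_j\ge0$,
\begin{equation}\label{moments}
\lim_{n\to\infty}\E\prod_{j=1}^m\frac{(N_{k_j}+1)\cdots(N_{k_j}+r_j)}{(1+\nu_{k_j})^{r_j}}
=\E\Bigg[\prod_{j\le m_0}\bigg(\frac{|\mathcal X_{k_j}|^2}{\E|\mathcal X_{k_j}|^2}\bigg)^{r_j}\Bigg]\prod_{j>m_0}r_j!\,.
\end{equation}
Consequently the following limits in distribution hold jointly.
\begin{itemize}
\item[(i)] $(N_{k_j}/\sqrt n)_{j\le m_0}$ converges to $(c_*|\mathcal X_{k_j}|^2)_{j\le m_0}$.
\item[(ii)] If $j>m_0$ and $k_j/n\to0$, then $N_{k_j}/\nu_{k_j}$ converges to an exponential variable of mean one.
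\item[(iii)] If $\nu_{k_j}\to\nu<\infty$, then $N_{k_j}$ converges to a geometric variable of mean $\nu$.
\end{itemize}
The limits in (ii) and (iii) are independent of each other and of the limit in (i).
\end{theorem}

Two questions are left open. In Theorem \ref{Thm1} we do not show that $\overline N_W$ is asymptotically deterministic. Theorem \ref{Thm2} does not cover $k\gg n$, or $k$ near a nonzero multiple of $n$.

\paragraph{Notation.} We use the bosonic Fock space $\cF$, with annihilation operators $b(f)$ satisfying $[b(f),b^*(g)]=\langle f,g\rangle$. If $e_k$ is the $k$th normalized plane wave, then $b_k=b(e_k)$ and $N_k=b_k^*b_k$. For an arc $U$ we have $\cF=\cF(U)\otimes\cF(U^c)$, and $N_U$ is the number of particles in $U$. We write $\langle O\rangle=\langle\psi,O\psi\rangle$. In Sections \ref{SecInt} and \ref{SecM1} we rescale the circle to have length $L=n$, and use Lebesgue measure. This does not affect $N_k$.

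\section{Interacting bosons in one dimension}\label{SecInt}

The Lieb--Liniger gas \cite{LL} at unit density has the Hamiltonian
\[
H=-\sum_{j=1}^n\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\]
on the circle of length $L=n$. Other densities are obtained by rescaling $c$. The ground state is unique, positive and translation invariant. The ground state of the Sutherland gas is proportional to $\prod_{i<j}|\sin(\pi(x_i-x_j)/L)|^{\beta/2}$.

\begin{corollary}\label{Cor}
Formulas \eqref{main} and \eqref{UI} hold for the Lieb--Liniger ground state for every $c>0$, and for the Sutherland ground state for every $\beta>0$.
\end{corollary}

\subsection{Proof of Corollary \ref{Cor}}
Only (b) needs to be checked. Let $\rho_k=\sum_je^{2\pi ikx_j/L}$.

\subsubsection{The Sutherland gas}
The positions form the circular $\beta$-ensemble. With $\alpha=2/\beta$, Jiang and Matsumoto \cite[Theorem 1]{JM} proved that
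\[
\|\rho_k\psi\|^2\le \alpha k\Big(1+\frac{|\alpha-1|}{n-k+\alpha}\Big)^k,\qquad 1\le k\le n .
\]
This gives (b) with $\eta=1/2$.

\subsubsection{The Lieb--Liniger gas}
Let $\Lambda_n=\Z+(n-1)/2$. By \cite{YY,Dor}, $H$ has an orthonormal eigenbasis indexed by the sets $\mathcal I=\{I_1<\dots<I_n\}\subset\Lambda_n$. The eigenfunction has momentum $2\pi P(\mathcal I)/L$, where $P(\mathcal I)=\sum_jI_j$, and energy $E(\mathcal I)=\sum_j\lambda_j^2$. Here $(\lambda_j)$ is the unique real solution of
\[
\mathcal Z(\lambda_j)=I_j,\qquad \mathcal Z(\lambda)=\frac{L\lambda}{2\pi}+\frac1\pi\sum_{l=1}^n\arctan\frac{\lambda-\lambda_l}{c}.
\]
Let $E_0$ be the ground state energy. We claim that there are $v,C>0$, depending only on $c$, such that
\begin{equation}\label{landau}
L\,(E(\mathcal I)-E_0)\ge v\dist(P(\mathcal I),n\Z)-C\qquad\text{for all }\mathcal I .
\end{equation}
This implies (b). Indeed, $\rho_k\psi$ has momentum $2\pi k/L$, and the quadratic form of $H-E_0$ on this vector equals $\int|\nabla\rho_k|^2\psi^2=n(2\pi k/L)^2$. Hence $\|\rho_k\psi\|^2\le 4\pi^2k^2/(v|k|-C)$ for $C/v<|k|\le n/2$.

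To prove \eqref{landau} we use the dressed energy of Yang and Yang. Let $\mathcal K(\lambda)=c/(\pi(c^2+\lambda^2))$. For $a>0$ and continuous $g_0$, define $g$ on $\R$ by
\[
g(\lambda)=g_0(\lambda)+\int_{-a}^a\mathcal K(\lambda-\lambda')g(\lambda')\,d\lambda' .
\]
The integral operator has norm less than one on $C[-a,a]$. For $g_0=1$ the solution $r$ satisfies $r\ge1$, and by continuity we can fix $a$ so that $\int_{-a}^ar=2\pi$. For $g_0=\lambda^2-\mu$ call the solution $\varepsilon$, and fix $\mu$ so that $\varepsilon(\pm a)=0$.

Integration by parts shows that $\varepsilon'$ is the solution for $g_0=2\lambda$. On odd functions the operator has kernel $\mathcal K(\lambda-\lambda')-\mathcal K(\lambda+\lambda')$, which is nonnegative for $\lambda,\lambda'>0$. So $\varepsilon'(\lambda)\ge2\lambda$ for $\lambda\ge0$. Thus $\varepsilon$ is negative exactly on $(-a,a)$, and $|\varepsilon(\lambda)|\ge a\big||\lambda|-a\big|$.

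Fix $\mathcal I$. Put $\lambda(I)=\mathcal Z^{-1}(I)$, $I_\pm=\mathcal Z(\pm a)$ and $F=\Lambda_n\cap[I_-,I_+]$. Since $\mathcal Z'(\lambda)=L/2\pi+\sum_l\mathcal K(\lambda-\lambda_l)$, we have the exact identity
\begin{equation}\label{dress}
\sum_jg_0(\lambda_j)=\frac L{2\pi}\int_{-a}^ag(\lambda)\,d\lambda+\sum_{I\in\mathcal I}g(\lambda(I))-\int_{I_-}^{I_+}g(\lambda(I))\,dI .
\end{equation}
Uniformly in $\mathcal I$, we have $L/2\pi\le\mathcal Z'\le CL$ and $|\mathcal Z''|\le CL$. The function $\varepsilon(\lambda(I))\mathbf 1_{[I_-,I_+]}(I)$ is therefore continuous, with a derivative of total variation $\cO(1/L)$. By the Euler--Maclaurin formula, its integral and its sum over $\Lambda_n$ differ by $\cO(1/L)$. Hence
\begin{equation}\label{excite}
E(\mathcal I)=E_*+\sum_{I\in\mathcal I\triangle F}|\varepsilon(\lambda(I))|+\cO(1/L),
\qquad E_*=\mu n+\frac L{2\pi}\int_{-a}^a\varepsilon .
\end{equation}

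First let $\mathcal I$ be the symmetric set of $n$ consecutive points. Then $F$ is also symmetric, so one of $\mathcal I$, $F$ contains the other. Taking $g=r$ in \eqref{dress} gives $\sum_{\mathcal I\triangle F}r(\lambda(I))=\cO(1)$. Thus $\mathcal I\triangle F$ consists of $\cO(1)$ points within distance $\cO(1)$ of $I_\pm$, and $E_0\le E_*+\cO(1/L)$.

For general $\mathcal I$, let $D=\sum_{I\in\mathcal I\triangle F}\dist(I,\{I_-,I_+\})$. By \eqref{excite}, $L(E(\mathcal I)-E_0)\ge D/C-C$. As the points are distinct, $|\mathcal I\triangle F|^2\le C(D+1)$. Assign each point of $\mathcal I\triangle F$ to the nearer of $I_\pm$. Let $\alpha_\pm$ be the number of points added to $F$ at that end, minus the number removed. Extending $F$ by $\alpha_\pm$ points at its two ends gives a set $\mathcal I'$ of $n$ consecutive points. Both $P(\mathcal I)$ and $P(\mathcal I')$ equal
\[
\sum_{I\in F}I+\alpha_+I_++\alpha_-I_-+\cO(D+1),
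\]
and $P(\mathcal I')\in n\Z$. This proves \eqref{landau}. \qed

\section{Method of proof of Theorem \ref{Thm1}}\label{SecM1}

By the rigidity argument of Ghosh and Peres \cite{GP,Gho}, condition (b) allows a missing particle to be detected by a local measurement of positions. We use this to construct operators $A_k$ with $A_k\psi\approx b_k\psi$ and $A_k^*\psi\approx0$ for most $k$. Expectations then reduce to commutators, which are spatial averages of local operators.

The treatment of such commutators follows the theory of fluctuation operators \cite{GVV}. Averaging over $k$ by Parseval's identity takes the place of a mixing assumption, as it does in the central limit theorem of Peligrad and Wu \cite{PW}.

By a \emph{finite matrix in mode $l$} we mean an operator on the Fock space of $e_l$ with finitely many nonzero entries in the eigenbasis of $N_l$, these entries being independent of $n$ and $l$. All modes in this section lie in $[-Qn,Qn]$.

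\begin{proposition}\label{PropA}
Let $\epsilon>0$. For large $n$ there are bounded operators $A_k$ such that the commutators
\[
T_{kl}=[b_l^*,A_k],\qquad S_{kl}=[b_l,A_k],\qquad R_{kl}=[A_l^*,A_k]
\]
are bounded and the following hold, with $C_\epsilon$ independent of $n$.
\begin{itemize}
\item[(i)] If $d_k^2=\|(b_k-A_k)\psi\|^2+\|A_k^*\psi\|^2$, then $\sum_kd_k^2\le\epsilon^2n$.
\item[(ii)] Let $X_{kl}$ be any of $T_{kl},S_{kl},R_{kl}$ or their adjoints. Then $\sum_k\|X_{kl}\Phi\|^2\le C_\epsilon\|\Phi\|^2$ for all $l$ and $\Phi$.
\item[(iii)] Uniformly over blocks $W$, we have $\|T_{kk}-T_{ll}\|=o(1)$ for $k,l\in W$, and $w^{-1}\sum_{k\in W}\|S_{kk}\psi\|=o(1)$.
\item[(iv)] If $\Theta$ is a finite matrix in mode $l$, then in operator norm, uniformly in $k$ and $l$,
\[
[\Theta,A_k]=-[\Theta,b_l]\,T_{kl}+[\Theta,b_l^*]\,S_{kl}+\cO(n^{-1/2}).
\]
\end{itemize}
\end{proposition}

We first deduce the theorem. Terms $o(1)$ refer to $n\to\infty$ with $\epsilon$ and the other parameters fixed.

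\subsection{Proof of \eqref{UI}}
Let $u(j)=\min(1,\max(0,2-j/M))$ for an integer $M$, and let $\Theta=b_k^*u(N_k)$. Then $\Theta b_k=N_ku(N_k-1)$, and
\[
-[\Theta,b_k]=\tilde u(N_k),\qquad \tilde u(j)=(j+1)u(j)-ju(j-1).
\]
Here $|\tilde u|\le3$, and $\tilde u(j)=1$ for $j\le M$. Both $\Theta\psi$ and $\Theta^*\psi$ have norm at most $\sqrt{1+\nu_k}$, so
\[
\langle\Theta b_k\rangle=\langle[\Theta,A_k]\rangle+\cO(d_k\sqrt{1+\nu_k}),\qquad
\langle b_k^*b_k\rangle=\langle T_{kk}\rangle+\cO(d_k\sqrt{1+\nu_k}),
\]
with absolute constants. Subtracting and using (iv), we obtain
\[
\E[N_k\mathbf 1_{N_k>2M}]\le4\|T_{kk}\|\sqrt{\nu_k/M}+Cd_k\sqrt{1+\nu_k}+C_M\|S_{kk}\psi\|+o(1).
\]
Now sum over $k$ and divide by $n$. Since $\sum_k\nu_k\le n$, parts (i)--(iii) bound the result by $C'_\epsilon M^{-1/2}+C_Q\epsilon+o(1)$. Letting $n\to\infty$, then $M\to\infty$, and then $\epsilon\to0$ proves \eqref{UI}.

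\subsection{Proof of \eqref{main}}
Fix $j\ge0$, and let $\Theta_k=(j+1)^{-1/2}|j+1\rangle\langle j|$ in mode $k$. Then $\Theta_kb_k=\mathbf 1_{N_k=j+1}$ and $b_k\Theta_k=\mathbf 1_{N_k=j}$. Fix a block $W$, write $p_j=p_W(j)$, and let $T$ be $T_{ll}$ for some $l\in W$. Apply (iv) to $\psi$ and average over $W$. By (iii),
\begin{equation}\label{stein1}
p_{j+1}\psi-(p_j-p_{j+1})T\psi=\frac1w\sum_{k\in W}\Theta_k(b_k-A_k)\psi+\frac1w\sum_{k\in W}A_k\Theta_k\psi+o(1).
\end{equation}
To estimate the last sum, we use
\begin{equation}\label{cross}
\langle A_l\Theta_l\psi,A_k\Theta_k\psi\rangle
=\langle R_{kl}^*\Theta_l\psi,\Theta_k\psi\rangle+\langle A_k^*\Theta_l\psi,A_l^*\Theta_k\psi\rangle .
\end{equation}
By (ii), the average of the first term over $k,l\in W$ is $\cO(w^{-1/2})$. For the second term, write
\[
A_k^*\Theta_l\psi=\Theta_lA_k^*\psi+[\Theta_l^*,A_k]^*\psi .
\]
By (iv), the last vector equals $T_{kl}^*\Phi_l+S_{kl}^*\Phi_l'+\cO(n^{-1/2})$, where $\Phi_l,\Phi_l'$ are bounded and do not depend on $k$. By (ii), its mean square over $k\in W$ is $o(1)$. The Cauchy--Schwarz inequality now bounds the average of \eqref{cross} by $2w^{-1}\sum_{k\in W}d_k^2+o(1)$. Therefore
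\begin{equation}\label{stein2}
\|p_{j+1}\psi-(p_j-p_{j+1})T\psi\|^2\le\frac Cw\sum_{k\in W}d_k^2+o(1),
\end{equation}
with $C$ absolute.

The operators $p_i$ are commuting contractions. Multiply the vector in \eqref{stein2} by $p_i-p_{i+1}$, and subtract the same expression with $i$ and $j$ exchanged. The terms containing $T$ cancel, leaving $(p_ip_{j+1}-p_jp_{i+1})\psi$. Now let $W$ be a uniformly random block in $[-Qn,Qn]$. Since $\epsilon$ is arbitrary, (i) gives
\[
\E\,(p_ip_{j+1}-p_jp_{i+1})^2\to0\qquad\text{for all }i,j .
\]

By \eqref{UI}, the random probability vectors $p$ are tight for the norm $\sum_j(1+j)|p_j|$. Any limit in distribution satisfies $p_ip_{j+1}=p_jp_{i+1}$ almost surely. Summing over $i$ gives $p_{j+1}=(1-p_0)p_j$, so the limit is geometric. The sum over $j$ in \eqref{main} is a bounded continuous function of $p$ which vanishes on geometric laws. This proves \eqref{main}. \qed

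\subsection{Proof of Proposition \ref{PropA}}
Write $q=2\pi k/L$ and $q'=2\pi l/L$. By (a), the vectors $\rho_k\psi$ are orthogonal. So for a Schwartz function $h$, periodized,
\begin{equation}\label{linstat}
\Big\|\sum_jh(x_j)\,\psi\Big\|^2=\frac1{L^2}\sum_{k\in\Z}|\hat h(q)|^2\|\rho_k\psi\|^2 .
\end{equation}
Choose $h\ge\mathbf 1_{[-1,1]}$ with $\hat h$ supported in $[-\eta,\eta]$. Then (b) and the bound $|\rho_k|\le n$ show that
\begin{equation}\label{local2}
\langle N_{[-1,1]}^2\rangle\le C .
\end{equation}

Next take $h(x)=\int\cos(qx)\varphi(q)\,dq$, where $\varphi\ge0$ is smooth, has integral one, and is compactly supported in $(0,\min(\eta,1/2))$. Then $h\ge3/4$ on $[-1,1]$, and the upper limit of \eqref{linstat} is at most $C\int q\varphi(q)^2dq$. This can be made arbitrarily small, by taking $\varphi$ proportional to $1/q$ over a long range of scales. By \eqref{local2}, replacing $h$ by $h\mathbf 1_U$ for a large interval $U=[-R,R]$ causes an arbitrarily small further error. So, given $\delta>0$, we may choose $h$ and $U$ independent of $n$ such that
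\[
\Xi=\sum_j(h\mathbf 1_U)(x_j)\qquad\text{satisfies}\qquad\|\Xi\psi\|\le\delta\quad\text{for large }n .
\]

Fix a real even $f\in C_c(-1,1)$, depending only on $Q$, with $\hat f\ge1$ on $[-2\pi Q,2\pi Q]$. Define
\[
A=\mathbf 1_{\Xi\le-1/2}\;b(f)\;\mathbf 1_{N_U\le M}.
\]
This is a bounded operator on $\cF(U)$. Removing a particle from $[-1,1]$ lowers $\Xi$ by at least $3/4$. Hence $b(f)-A$ vanishes on configurations with $\Xi\le1/4$ and $N_U\le M$. Since $\|b(f)\Phi\|^2\le\|f\|^2\langle\Phi,N_{[-1,1]}\Phi\rangle$, it follows that
\[
\|(b(f)-A)\psi\|^2+\|A^*\psi\|^2\le C\big\langle(N_{[-1,1]}+1)(\mathbf 1_{|\Xi|>1/4}+\mathbf 1_{N_U>M})\big\rangle .
\]
By \eqref{local2}, this is at most $\epsilon^2$ if we choose $\delta$ small and then $M$ large.

Let $\tau_x$ denote translation of operators by $x$, and define
\[
A_k=\frac1{\hat f(q)\sqrt L}\int_0^Le^{-iqx}\tau_x(A)\,dx .
\]
The same formula with $b(f)$ in place of $A$ gives $b_k$. So (i) follows from Parseval's identity and (a).

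Operators on disjoint arcs commute. Consequently each of $T_{kl},S_{kl},R_{kl}$ has the form
\begin{equation}\label{avg}
\frac1{\hat f(q)L}\int_0^Le^{-i(q\pm q')x}\tau_x(B(q'))\,dx,
\end{equation}
with the plus sign for $S_{kl}$ only. The operator $B(q')$ is, respectively,
\[
[b^*(\mathbf 1_Ue^{iq'\cdot}),A],\qquad[b(\mathbf 1_Ue^{iq'\cdot}),A],\qquad
\frac1{\hat f(q')}\int_{-2R}^{2R}e^{iq'y}[\tau_y(A^*),A]\,dy .
\]
Because of the cutoff on $N_U$, these operators are bounded and Lipschitz in $q'$, uniformly in $n$. Parseval's identity in $k$ gives (ii). For (iii), freeze the arguments of $B$ and $\hat f$ at one point of the block, at a cost $\cO(w/n)$. Then $T_{kk}$ no longer depends on $k$, and Bessel's inequality for the distinct frequencies $2q$ bounds $\sum_{k\in W}\|S_{kk}\psi\|^2$ by a constant.

For (iv), let $\mathcal W(z)=\exp(zb_l^*-\bar zb_l)$. Then
\[
[\mathcal W(z),A_k]=\int_0^1\mathcal W(sz)\,(zT_{kl}-\bar zS_{kl})\,\mathcal W((1-s)z)\,ds .
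\]
The restriction of $e_l$ to a translate of $U$ has norm $\cO(L^{-1/2})$. By \eqref{avg}, the commutators of $b_l$ and $b_l^*$ with $T_{kl}$ and $S_{kl}$ are therefore $\cO(L^{-1/2})$. Hence
\[
[\mathcal W(z),A_k]=\mathcal W(z)(zT_{kl}-\bar zS_{kl})+\cO(|z|^2L^{-1/2}).
\]
Since $[\mathcal W(z),b_l]=-z\mathcal W(z)$ and $[\mathcal W(z),b_l^*]=-\bar z\math{W}(z)$, this is (iv) for $\mathcal W(z)$. Every finite matrix equals $\int\theta(z)\mathcal W(z)\,d^2z$, where $\theta$ is a polynomial times a Gaussian, and (iv) follows. \qed

\section{Method of proof of Theorem \ref{Thm2}}\label{SecM2}

From now on $\psi$ is given by \eqref{gir}, and the circle has length $2\pi$. For $x,y\in(\R/2\pi\Z)^r$, Lenard's formula \cite{Len,Fahs} for the kernel of the $r$-particle density matrix reads
\[
\varrho_r(x;y)=\big\langle b^*(x_1)\cdots b^*(x_r)b(y_1)\cdots b(y_r)\big\rangle
=D_{n-r}(x,y)\prod_{i<j}|e^{ix_i}-e^{ix_j}||e^{iy_i}-e^{iy_j}| .
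\]
Here $D_n(t_1,\dots,t_{2r})$ is the $n\times n$ Toeplitz determinant with symbol $\prod_j|z-e^{it_j}|$. Put $\Delta(s,t)=|e^{is}-e^{it}|$ and $\Delta_n=\Delta+1/n$. We use three known results.
\begin{itemize}
\item[(T1)] (\cite{Wid}) For fixed distinct $t_j$, $D_n(t)\sim(c_*\sqrt n)^r\prod_{i<j}\Delta(t_i,t_j)^{-1/2}$.
\item[(T2)] (\cite[Theorem 1.1]{Fahs}) Uniformly in $t$, $D_n(t)\le C_rn^{r/2}\prod_{i<j}\Delta_n(t_i,t_j)^{-1/2}$.
\item[(T3)] For $r=1$ and $n\Delta(t_1,t_2)$ larger than a constant,
\[
\log(D_{n+1}/D_n)=\frac1{2n}+\cO\Big(\frac1{n^2\Delta(t_1,t_2)}\Big).
\]
This is \cite[Proposition 4.1(b)]{Fahs}, with the weaker error term obtained in its proof.
\end{itemize}
From (T2) we obtain
\begin{equation}\label{gauss}
0\le\varrho_r(x;y)\le C_rn^{r/2}\sum_{\pi\in S_r}\prod_i\Delta_n(x_i,y_{\pi(i)})^{-1/2}.
\end{equation}
Indeed, suppose that $(x_1,y_1)$ is the closest pair consisting of an $x$ and a $y$. Then $\Delta_n(x_j,x_1)\le2\Delta_n(x_j,y_1)$ and $\Delta_n(y_j,y_1)\le2\Delta_n(y_j,x_1)$. We may therefore remove this pair and repeat.

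Sum (T3) from $n$ to $\infty$ and use (T1). This gives $\varrho_1=c_*\sqrt n\,\Delta^{-1/2}(1+\cO(1/(n\Delta)))$ when $n\Delta$ is large. Together with \eqref{gauss}, it shows that $\varrho_1-c_*\sqrt n\,\Delta^{-1/2}$ is bounded in $L^1$. The $k$th Fourier coefficient of $|1-e^{ix}|^{-1/2}$ is $(2\pi)^{-1/2}\Gamma(|k|+1/4)/\Gamma(|k|+3/4)$, and \eqref{mean} follows.

For the higher moments we pass to commuting variables. On $\cF\otimes\cF$, the operators
\[
Z(f)=b(f)\otimes1+1\otimes b^*(\bar f)
\]
are normal and commute with one another. In the state $\psi\otimes\Omega$, where $\Omega$ is the vacuum, they form a family of complex random variables (the Husimi distribution). Their joint law is invariant under translations and under multiplication by a common phase.

For a function $G$ of finitely many of these variables, let $\Op(G)$ be its compression to $\cF\otimes\Omega$. Then
\[
\E G=\langle\Op(G)\rangle,\qquad\|\Op(G)\psi\|\le\|G\|_2,\qquad\|\Op(G)\|\le\|G\|_\infty .
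\]
For a monomial, $\Op(G)$ is the corresponding product of operators $b$ and $b^*$, with the $b$ on the left. If the test functions are supported in an arc $U$, then $\Op(G)$ acts on $\cF(U)$. Moreover $\Op$ is multiplicative over disjoint arcs. With $Z_k=Z(e_k)$ and distinct $k_j$,
\begin{equation}\label{rising}
\E\prod_j|Z_{k_j}|^{2r_j}=\E\prod_j(N_{k_j}+1)\cdots(N_{k_j}+r_j).
\end{equation}

Suppose that $|f|\le1$ and that $f$ is supported in an arc of length $\ell\ge1/n$. By \eqref{gauss}, $\|b(f)^s\psi\|^2\le C_s(n^{1/2}\ell^{3/2})^s$. Also $\|f\|^2\le\ell\le n^{1/2}\ell^{3/2}$. Normal ordering then gives
\begin{equation}\label{size}
\|Z(f)\|_p\le C_pn^{1/4}\ell^{3/4},\qquad p<\infty .
\end{equation}
Let $s_k=(n/(1+|k|))^{1/4}$ and $\zeta_k=Z_k/s_k$. By \eqref{mean}, $\E|\zeta_k|^2$ is bounded above and below for $|k|\le n/\epsilon_0$. The main step is an approximate Gaussian integration by parts in the highest mode.

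\begin{proposition}\label{PropB}
Let $d\ge1$ and $\delta=1/(16(d+1))$. Let $k\ne0$ be regular, and let $F=Y_1\cdots Y_d$, where each $Y_i$ is $\zeta_q$ or $\bar\zeta_q$ for some integer $|q|\le|k|$. Put $M=1+\max_i\|Y_i\|_{d+1}$. Then
\[
\Big|\E[\zeta_kF]-\E|\zeta_k|^2\,\E\frac{\partial F}{\partial\bar\zeta_k}\Big|\le C|k|^{-\delta/2}M^d,
\]
where $C$ depends only on $d$ and $\epsilon_0$.
\end{proposition}

We now deduce Theorem \ref{Thm2}. With $F=\zeta_k^{r-1}\bar\zeta_k^r$, the proposition gives
\[
\|\zeta_k\|_{2r}^{2r}\le C(1+\|\zeta_k\|_{2r})^{2r-1}.
\]
So all moments of $\zeta_k$ are bounded, uniformly over regular $k$; for $k=0$ we use \eqref{size}. Hence $M$ is bounded in what follows.

Apply the proposition repeatedly to $\E\prod_j|\zeta_{k_j}|^{2r_j}$, always to a remaining index $j>m_0$ with the largest $|k_j|$. Up to $o(1)$, this replaces $|\zeta_{k_j}|^{2r_j}$ by $r_j!\,(\E|\zeta_{k_j}|^2)^{r_j}$ for every $j>m_0$.

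For the constant modes, normal ordering changes only lower order terms. By (T1), \eqref{gauss} and dominated convergence, $(c_*\sqrt n)^{-r}\varrho_r$ converges in $L^1$ to
\begin{equation}\label{cauchy}
\frac{\prod_{i<j}\Delta(x_i,x_j)^{1/2}\Delta(y_i,y_j)^{1/2}}{\prod_{i,j}\Delta(x_i,y_j)^{1/2}}
=\Big|\det\Big(\frac1{e^{ix_i}-e^{iy_j}}\Big)\Big|^{1/2}.
\end{equation}
The covariance of $X_m$ is $-\log\Delta_m+\cO(1)$, and converges to $-\log\Delta$ off the diagonal. The argument for \eqref{gauss} thus shows that the martingales in \eqref{chaos} converge in every $L^p$, and that \eqref{cauchy} is the kernel of their limiting moments. With \eqref{rising}, this proves \eqref{moments}.

Expanding the determinant in \eqref{cauchy} gives $\E|\mathcal X_k|^{2r}\le C^rr!$. A geometric variable $N$ of mean $\nu$ has $\E[(N+1)\cdots(N+r)]=r!\,(1+\nu)^r$. All the limit laws are determined by their moments, and (i)--(iii) follow. \qed

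\subsection{Proof of Proposition \ref{PropB}}
We need two lemmas, which are proved in Section \ref{SecFF}. The first contains the cancellation mentioned in the introduction.

\begin{lemma}\label{LemOsc}
Fix a smooth $\chi$ supported in $[-1,1]$, an integer $d$, and $\sigma,B>0$. Suppose that $n^{\sigma-1}\le\ell\le1/2$ and $g=\dist(k,n\Z)>0$, and let $f(x)=\chi(x/\ell)e^{ikx}$. Let $G$ be a product of at most $d$ factors $Z(h)$ or $\overline{Z(h)}$, where each $h$ is bounded by one and vanishes on $[-4\ell,4\ell]$. Then
\[
|\E[Z(f)G]|\le C(g\ell)^{-B}n^{1/4}\|G\|_2+Cn^{-B}.
\]
\end{lemma}

\begin{lemma}\label{LemMix}
Let $U=[-\ell,\ell]$ and $V=[-D,D]$, with $2\ell\le D\le1$. Let $G_1$ be an even function of finitely many $Z(h)$ with $h$ supported in $U$. Let $G_2$ be a function of finitely many $Z(h)$ with $h$ supported outside $V$. If $\theta=1-1/p_1-1/p_2>0$, then
\[
|\E[G_1G_2]-\E G_1\,\E G_2|\le C(\ell/D)^{\theta/4}\|G_1\|_{p_1}\|G_2\|_{p_2}.
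\]
\end{lemma}

We combine them as in Bolthausen's form of Stein's method \cite{Bol}. By \eqref{size}, we may assume that $K=|k|$ is large. Let $J=\lceil K^{1-\delta}\rceil$ and $\ell=2\pi/J$, so that $n\ell\ge n^{\delta/2}$. Take a smooth partition of unity $\chi(x/\ell-j)$, $1\le j\le J$, and write accordingly $\zeta_k=\sum_jX^{(j)}$.

Fix $j$. Let $U$ and $V$ be the arcs centred at $j\ell$ with radii $4\ell$ and $K^{-1/2}$. Let $Y_i^U$ and $Y_i^V$ be obtained from $Y_i$ by restricting its test function to these arcs, and let $Y_i'=Y_i-Y_i^U$. Put $\lambda=K^{-1/2+3\delta/4}$. Since $s_q\ge s_k$, the estimate \eqref{size} gives, for every $p<\infty$,
\[
\|X^{(j)}\|_p+\|Y_i^U\|_p\le C_p\lambda,\qquad\|Y_i^V\|_p\le C_pK^{-1/8},\qquad\|Y_i'\|_p\le C_pK^{1/4}.
\]
We expand $\E[X^{(j)}\prod_i(Y_i'+Y_i^U)]$ according to the number of factors $Y_i^U$.

\emph{No such factor.} Regularity gives $g\ge\epsilon_0^2K$, so $g\ell\ge K^\delta/C$. By Lemma \ref{LemOsc} with $B$ large, this term is $\cO(K^{-2})$.

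\emph{Two or more factors.} By H\"older's inequality, these terms are $\cO(\lambda^3M^d)$.

\emph{Exactly one factor.} Let $G_1=X^{(j)}Y_i^U$ and $G_2=\prod_{l\ne i}(Y_l-Y_l^V)$. Replacing $\prod_{l\ne i}Y_l'$ by $G_2$ costs $\cO(\lambda^2K^{-1/8}M^d)$. Apply Lemma \ref{LemMix} with $p_1=d+1$ and $p_2=(d+1)/(d-1)$. The ratio of the radii is $\cO(K^{-1/4})$, so
\[
\E[G_1G_2]=\E G_1\,\E G_2+\cO(\lambda^2K^{-\delta}M^d).
\]
Moreover $\E G_2=\E\prod_{l\ne i}Y_l+\cO(K^{-1/8}M^d)$, and Lemma \ref{LemOsc} gives $\E G_1=\E[X^{(j)}Y_i]+\cO(K^{-2})$.

Summing over $j$ and using $J\lambda^2\le CK^{\delta/2}$, we obtain
\[
\E[\zeta_kF]=\sum_i\E[\zeta_kY_i]\;\E\prod_{l\ne i}Y_l+\cO(K^{-\delta/2}M^d).
\]
By the two invariances of the law, $\E[\zeta_kY_i]=0$ unless $Y_i=\bar\zeta_k$. \qed

\section{Free fermion estimates}\label{SecFF}

We use Girardeau's correspondence \cite{Gir} in every sector of $\cF$. Multiplication by $\prod_{i<j}\sgn\sin((x_j-x_i)/2)$ identifies $m$ bosons with $m$ fermions whose momenta lie in $\Lambda_m=\Z+(m-1)/2$. It preserves total momentum. It sends $\psi$ to the Slater determinant with momenta $p\in\Lambda_n$, $|p|<n/2$.

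The sign changes only when two particles pass each other, and this has two consequences. First, let $U$ be an arc, regarded as an interval of $\R$, and let $v$ be an operator on $L^2(U)$. Its fermionic second quantization $d\Gamma(v)$ then corresponds, in all sectors, to a single operator on the bosonic factor $\cF(U)$. Second, if the circle is cut at a point outside $U$, then operators on $\cF(U)$ which preserve the parity of $N_U$ correspond to even fermionic operators supported in $U$.

\subsection{Proof of Lemma \ref{LemOsc}}
We adapt the clustering argument of Hastings and Koma \cite{HK}. The gas has no spectral gap, but it has a gap at momenta away from $n\Z$, and this will suffice. If $g\ell$ is bounded, the lemma follows from \eqref{size}. We may therefore assume that $g\ell$, and hence $g$, is large.

Let $e$ be a smooth even function, nondecreasing on $[0,\infty)$, equal to $|u|-1/2$ for $1/4\le|u|\le3/4$, and constant for $|u|\ge1$. Let $h$ be the Fourier multiplier with symbol $h(p)=ne(p/n)$, and let $H=d\Gamma(h)$ in each sector. Then $H\psi=E_0\psi$ for some $E_0$. Write $a=b(f)$, $a(t)=e^{itH}ae^{-itH}$ and $O=\Op(G)$.

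\subsubsection{A gap at fixed momentum}
Let $m=n\pm1$ and $F=\Lambda_m\cap(-n/2,n/2)$, a symmetric set of $n-1$ points. The numbers $E_0$ and $\sum_Fh(p)$ are the midpoint and trapezoidal sums for $\int_{-n/2}^{n/2}h$, so they differ by $\cO(1)$. The Slater determinant with momenta $\mathcal I\subset\Lambda_m$, $|\mathcal I|=m$, therefore has energy
\[
E_0+\cO(1)+\sum_{p\in\mathcal I\triangle F}|h(p)|,\qquad\text{where }|h(p)|\ge\min\big(\big||p|-n/2\big|,\,n/4\big).
\]
Since $|\mathcal I\triangle F|$ is even, its total momentum $P$ satisfies $\dist(P,n\Z)\le\sum_{\mathcal I\triangle F}||p|-n/2|$. Thus, on vectors with $n\pm1$ particles and momentum $P$,
\[
H-E_0\ge\tfrac12\dist(P,n\Z)-C .
\]

The vectors $b_q\psi$ and $b_q^*\psi$ have momenta $\mp q$. Their norms are $\cO(n^{1/4})$ by \eqref{size}. Those with $|q-k|<g/2$ lie in the spectral subspace where $H-E_0\ge\gamma:=g/8$. The remaining Fourier coefficients of $f$ have $\ell^2$ norm $\cO((g\ell)^{-B})$. Hence
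\begin{equation}\label{low}
\|\mathbf 1_{H-E_0<\gamma}\,a\psi\|+\|\mathbf 1_{H-E_0<\gamma}\,a^*\psi\|\le C(g\ell)^{-B}n^{1/4}.
\end{equation}

\subsubsection{Finite speed of propagation}
We claim that, for a constant $c_0>0$ and any $B$,
\begin{equation}\label{LR}
|\langle[O,a(t)]\rangle|\le C|t|n^{-B}\qquad\text{for }|t|\le c_0\ell .
\end{equation}
We work in sectors with at most $n+d+1$ particles. There $a$ and $O$ have norms polynomial in $n$, and $\|d\Gamma(v)\|\le(n+d+1)\|v\|$. Call a quantity negligible if it is smaller than every power of $n$.

The operator $h$ is a constant plus convolution with $\kappa(x)=n^2\kappa_0(nx)$, where $\kappa_0$ is a Schwartz function. Let $R=\sqrt{\ell/n}$. Then $nR=\ell/R\ge n^{\sigma/2}$, so restricting $\kappa$ to $[-R,R]$ changes $h$ negligibly. With $U=[-4\ell,4\ell]$, the truncated operator equals
\[
h_U+h_{U^c}+v_++v_- .
\]
Here $h_U$ and $h_{U^c}$ are its compressions to the two arcs. The terms $v_\pm$ have norm $\cO(n)$ and are supported within distance $R$ of $\pm4\ell$.

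Let $H_U=d\Gamma(h_U)$. The operator $a_U(t)=e^{itH_U}ae^{-itH_U}$ acts on $\cF(U)$, so it commutes with $O$ and with $d\Gamma(h_{U^c})$. By Duhamel's formula, $\|a(t)-a_U(t)\|/|t|$ is bounded by a negligible quantity plus
\begin{equation}\label{duh}
\sup_{|s|\le|t|}\sum_\pm\big\|[d\Gamma(e^{-ish_U}v_\pm e^{ish_U}),a]\big\| .
\end{equation}
Since $\int|x\kappa(x)|\,dx=\cO(1)$, we have $\|e^{\pm x/R}h_Ue^{\mp x/R}-h_U\|\le C/R$. Therefore
\[
\|e^{\pm x/R}e^{ish_U}e^{\mp x/R}\|\le e^{C|s|/R}.
\]
For $|s|\le c_0\ell$ with $c_0=1/C$, the block of $e^{ish_U}$ between two subintervals of $U$ at distance at least $2\ell$ thus has norm at most $e^{-\ell/R}$. So, up to a negligible error, $e^{-ish_U}v_\pm e^{ish_U}$ is supported in the arc $\pm(\ell,5\ell)$. This arc is disjoint from the support of $f$. Hence \eqref{duh} is negligible, which proves \eqref{LR}.

\subsubsection{Conclusion}
Let $\Pi$ be the spectral measure of $H-E_0$, and put
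\[
\mu_1(d\omega)=\langle O^*\psi,\Pi(d\omega)a\psi\rangle,\qquad\mu_2(d\omega)=\langle a^*\psi,\Pi(d\omega)O\psi\rangle .
\]
Since $a$ commutes with $O$, both measures have total mass $\E[Z(f)G]$. Their total variation is $\cO(n^{1/4}\|G\|_2)$, and
\[
\mathcal C(t):=\langle[O,a(t)]\rangle=\int e^{it\omega}\mu_1(d\omega)-\int e^{-it\omega}\mu_2(d\omega).
\]
Let $\varphi$ be a smooth even probability density supported in $[-1,1]$, and define
\[
S(\omega)=\int\varphi(u)\sgn(\omega-\gamma u)\,du=\frac1\pi\int_\R\hat\varphi(\gamma t)\frac{\sin\omega t}t\,dt .
\]
Then $|S|\le1$, $S=1$ on $[\gamma,\infty)$, and
\[
\int S\,d(\mu_1+\mu_2)=\frac1{2\pi i}\int_\R\hat\varphi(\gamma t)\,\frac{\mathcal C(t)-\mathcal C(-t)}t\,dt .
\]
By \eqref{low}, the left side equals $2\E[Z(f)G]+\cO((g\ell)^{-B}n^{1/4}\|G\|_2)$. On the right side, the range $|t|\le c_0\ell$ contributes $\cO(n^{-B})$ by \eqref{LR}. The remaining range contributes $\cO((g\ell)^{-B}n^{1/4}\|G\|_2)$, because $\hat\varphi$ decays rapidly. \qed

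\subsection{Proof of Lemma \ref{LemMix}}
Davydov's inequality \cite{Dav} bounds the covariance by $C\alpha^\theta\|G_1\|_{p_1}\|G_2\|_{p_2}$, where $\alpha$ is the strong mixing coefficient of the $\sigma$-algebras generated by $G_1$ and $G_2$. So it suffices to prove the bound $C(\ell/D)^{1/4}$ when $|G_1|,|G_2|\le1$. The law of $Z$ is invariant under a change of sign and $G_1$ is even, so we may replace $G_2$ by its even part.

Cut the circle at a point of $V\setminus U$. Then $\Op(G_1)$ and $\Op(G_2)$ are even fermionic contractions, supported in $U$ and $V^c$. The restriction of the fermionic state to $U\cup V^c$ is quasi-free. Its symbol $\mathsf K$ is the restriction of the kernel
\[
\frac{\sin(n(x-y)/2)}{\sin((x-y)/2)} .
\]
Let $\mathsf K'$ be obtained from $\mathsf K$ by deleting the blocks between $U$ and $V^c$. In the quasi-free state with symbol $\mathsf K'$, the expectation of $\Op(G_1)\Op(G_2)$ is $\E G_1\,\E G_2$.

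Both symbols are supported on a common finite-dimensional space $\mathfrak h$. Define the isometry
\[
\mathsf T\xi=(\sqrt{\mathsf K}\,\xi,\sqrt{1-\mathsf K}\,\xi)\in\mathfrak h\oplus\mathfrak h,
\]
and define $\mathsf T'$ similarly. The Slater determinants $\Phi,\Phi'$ of their ranges are purifications of the two states. Thus the covariance is at most $2(1-|\langle\Phi,\Phi'\rangle|^2)^{1/2}$, and
\[
1-|\langle\Phi,\Phi'\rangle|^2=1-|\det\mathsf T^*\mathsf T'|^2\le\|(1-\mathsf T\mathsf T^*)\mathsf T'\|_{\rm HS}^2
\le\|\mathsf T-\mathsf T'\|_{\rm HS}^2\le2\|\mathsf K-\mathsf K'\|_{\rm tr}.
\]
The last step is the Powers--St{\o}rmer inequality $\|\sqrt A-\sqrt B\|_{\rm HS}^2\le\|A-B\|_{\rm tr}$ for $A,B\ge0$, see \cite{PoSt}.

Each off-diagonal block of $\mathsf K$ is a sum of two terms. Up to constants and unitary multiplication operators, each term has the kernel $u(x,y)=1/\sin((x-y)/2)$ on $U\times V^c$. The formula $u(x,y)=u(0,y)+\int_0^x\partial_su(s,y)\,ds$ expresses this kernel through operators of rank one. Its trace norm is therefore at most
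\[
C\ell^{1/2}\big(D^{-1/2}+\ell D^{-3/2}\big)\le C(\ell/D)^{1/2},
\]
and the lemma follows. \qed

\end{document}
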